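\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wto}{\stackrel{*}{\rightarrow}}

\begin{document}

\title[Point charges with small energy: a short proof]
{A short proof of equidistribution for point charges with small discrete energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pritsker's theorem that point charges of small Riesz energy near a compact set of positive capacity are distributed according to its equilibrium measure. The argument uses only semicontinuity, the minimality of the equilibrium measure and the positive definiteness of the kernel, and it covers all Riesz kernels at once. We also obtain his Newtonian discrepancy estimate directly for arbitrary compact sets, without approximation by piecewise smooth ones.
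\end{abstract}

\maketitle

\section{Equidistribution of discrete sets with small energy}

Fix $d\ge2$ and $0<\alpha<d$, and let $k_\alpha(x):=|x|^{\alpha-d}$, with $k_\alpha(0)=\infty$. For finite positive Borel measures $\nu$ and $\sigma$ on $\R^d$, the potential, the mutual energy and the energy are
\[
U^\nu(x):=\int k_\alpha(x-y)\,d\nu(y),\qquad
I[\nu,\sigma]:=\int U^\nu\,d\sigma,\qquad I[\nu]:=I[\nu,\nu].
\]
Let $E\subset\R^d$ be compact, and let $\cM(E)$ be the set of probability measures on $E$. If Robin's constant
\[
W(E):=\inf_{\nu\in\cM(E)}I[\nu]
\]
is finite, then there is exactly one minimizer, the equilibrium measure $\mu_E$ \cite[pp.~131--133]{La}.

To a set of points $X_n=\{x_{j,n}\}_{j=1}^n\subset\R^d$ we attach its counting measure and its discrete energy,
\[
\tau_n:=\frac1n\sum_{j=1}^n\delta_{x_{j,n}},\qquad
\hat I[\tau_n]:=\frac1{n(n-1)}\sum_{i\ne j}k_\alpha(x_{i,n}-x_{j,n}).
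\]
We write $\tau_n\wto\tau$ if $\int\phi\,d\tau_n\to\int\phi\,d\tau$ for every continuous $\phi$ with compact support. For $X_n\subset E$, it is classical that $\hat I[\tau_n]\to W(E)$ implies $\tau_n\wto\mu_E$, see \cite[pp.~160--162]{La}. The subject goes back to Fekete and Szeg\H{o}, and its history is told in \cite{AB}. Pritsker allowed the points to leave $E$, for logarithmic potentials in \cite{Pr2} and for Riesz potentials with $\alpha\le2$ in \cite{Pr1}. The restriction $X_n\subset E$ is then replaced by a condition on
\[
m_E(X_n):=\frac1n\sum_{x_{j,n}\notin E}\max\bigl(g_E(x_{j,n}),0\bigr),
\qquad\text{where } g_E:=W(E)-U^{\mu_E}.
\]
For $\alpha\le2$, Frostman's theorem gives $g_E\ge0$ everywhere \cite[p.~137]{La}, so this is exactly the quantity used in \cite{Pr1}. Hence the case $\alpha\le2$ of the following statement is the main theorem of that paper \cite[Theorem 1.1]{Pr1}.

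\begin{theorem}\label{thm1}
Let $0<\alpha<d$, and let $E\subset\R^d$ be compact with $W(E)<\infty$. For any sets $X_n\subset\R^d$, $n\ge2$, the conditions
\begin{equation}\label{1.1}
\lim_{n\to\infty}\hat I[\tau_n]=W(E)
\end{equation}
and
\begin{equation}\label{1.2}
\lim_{n\to\infty}m_E(X_n)=0
\end{equation}
together imply
\begin{equation}\label{1.3}
\tau_n\wto\mu_E\quad\text{as }n\to\infty.
\end{equation}
In the other direction, \eqref{1.3} alone implies \eqref{1.2}.
\end{theorem}

The proof in \cite{Pr1} first finds where a limit $\tau$ of the measures $\tau_n$ is supported, and then uses the uniqueness of the energy minimizer on that set. This requires knowing where $g_E$ is strictly positive, discarding the distant points, and treating $\alpha<2$ and $\alpha=2$ separately. In the latter case one must also fill in the holes of $E$ and know that this does not change the equilibrium measure.

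We need none of these steps, because we determine neither the support nor the mass of $\tau$ in advance. The observation is that $W(E)-m_E(X_n)$ is the integral against $\tau_n$ of a fixed upper semicontinuous function that vanishes at infinity. Through it, \eqref{1.2} gives $I[\tau,\mu_E]\ge W(E)$, while \eqref{1.1} gives $I[\tau]\le W(E)$. Thus $\tau-\mu_E$ has nonpositive energy, and so it is zero. No maximum principle is used, which is why the range $2<\alpha<d$ needs no extra work.

The individual tools are known. Truncating the kernel is the classical device, also used in \cite{Pr1}, and our proof of the converse is a compressed form of the one given there. Expanding the energy of a difference is the usual way to show that Frostman's inequalities characterize an equilibrium measure. The closest arguments known to us are those of Bloom, Levenberg and Wielonsky \cite[\S2]{BLW}, who consider external fields on compact sets and note that $\mu$ is the unique minimizer in the field $-U^\mu$. For unbounded conductors, see \cite[Theorem 2.1]{DOSW}. We do not use any result on external fields.

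\section{Discrepancy in the Newtonian case}

In this section $\alpha=2$ and $d\ge3$. Let $d_E(x)$ be the distance from $x$ to $E$, and let $\omega_d$ be the area of the unit sphere in $\R^d$. For a continuous function $\phi:\R^d\to\R$ with compact support, put
\[
\omega(\phi;r):=\sup_{|x-y|\le r}|\phi(x)-\phi(y)|,\qquad
D[\phi]:=\int_{\R^d}|\nabla\phi|^2\,dx,
\]
where $\nabla\phi$ is the weak gradient. The quantitative companion of Theorem \ref{thm1} is the following result \cite[Theorem 2.1]{Pr1}.

\begin{theorem}\label{thm2}
Let $E\subset\R^d$ be compact with $W(E)<\infty$, and let $\phi$ be continuous and compactly supported with $D[\phi]<\infty$. For every $X_n\subset\R^d$, $n\ge2$, and every $r>0$,
\begin{equation}\label{2.1}
\left|\int\phi\,d\tau_n-\int\phi\,d\mu_E\right|
\le\omega(\phi;r)+\sqrt{\frac{D[\phi]\,J}{(d-2)\omega_d}},
\end{equation}
where
\[
J:=2m_E(X_n)+\frac{n-1}{n}\hat I[\tau_n]-W(E)+\frac{r^{2-d}}{n}
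+2\max_{d_E(x)\le2r}g_E(x).
\]
\end{theorem}

The wording in \cite{Pr1} asks that the partial derivatives of $\phi$ exist almost everywhere. They must be understood as weak derivatives, as the use of Green's identity there presupposes. Indeed, a radial Cantor function equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$ has pointwise gradient zero almost everywhere. With that gradient, \eqref{2.1} fails for small $r$ when $E$ is the closed unit ball and $X_n\subset\{|x|\ge2\}$. The applications in \cite{Pr1} to Fekete and Leja points use Lipschitz functions, for which the two meanings agree.

The proof in \cite{Pr1} spreads each charge over a sphere and estimates the resulting energy, and we keep that step. It then uses a jump formula for normal derivatives and Green's identity for piecewise smooth $E$. General sets are reached by approximation with unions of balls, passing to the limit in their Green functions, Robin constants and equilibrium measures. We replace all of this by writing a smooth test function as a potential and applying the Cauchy--Schwarz inequality. This duality between energy and the Dirichlet integral is classical, and it is also familiar from the study of Coulomb gases, cf.\ \cite{CHM}.

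\section{Proofs}

Write $\mu:=\mu_E$, $U:=U^{\mu_E}$ and $W:=W(E)=I[\mu]$. The function $U$ is lower semicontinuous by Fatou's lemma, is continuous off $E$, and tends to zero at infinity. We use three textbook facts, cf.\ \cite{La}, and recall why they hold.

\smallskip
\noindent\textbf{(A) Semicontinuity.}
By Helly's theorem, every sequence of probability measures on $\R^d$ has a weakly convergent subsequence, whose limit may have mass less than one. Suppose that $\tau_n\wto\tau$. Then $\tau_n\times\tau_n\wto\tau\times\tau$. A lower semicontinuous $f\ge0$ is an increasing limit of continuous functions with compact support, so
\begin{equation}\label{3.1}
\int f\,d\tau\le\liminf_{n\to\infty}\int f\,d\tau_n,
\end{equation}
and likewise for the product measures. If instead $f\ge0$ is bounded, upper semicontinuous and tends to zero at infinity, then
\begin{equation}\label{3.2}
\int f\,d\tau\ge\limsup_{n\to\infty}\int f\,d\tau_n.
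\end{equation}
To see this, take a continuous $F\ge f$ tending to zero at infinity, note that $\int F\,d\tau_n\to\int F\,d\tau$, and apply \eqref{3.1} to $F-f$.

\smallskip
\noindent\textbf{(B) Frostman's inequality.}
\emph{If $\nu$ is a finite positive measure with $I[\nu]<\infty$, then $U\ge W$ holds $\nu$-a.e.\ on $E$.}

Otherwise, let $\sigma\in\cM(E)$ be the normalized restriction of $\nu$ to $\{x\in E:U(x)<W\}$. Then $I[\sigma]<\infty$ and $I[\mu,\sigma]<W$. For small $t>0$ we get
\[
I[(1-t)\mu+t\sigma]=W-2t\,(W-I[\mu,\sigma])+O(t^2)<W,
\]
contrary to the definition of $W$.

\smallskip
\noindent\textbf{(C) Positive definiteness.}
\emph{If $\nu\ne\sigma$ are finite positive measures with finite energies, then $2I[\nu,\sigma]<I[\nu]+I[\sigma]$.}

Indeed, the Fourier transform of $\lambda:=\nu-\sigma$ is continuous and not identically zero, so that
\[
\iint e^{-t|x-y|^2}\,d\lambda(x)\,d\lambda(y)
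=(4\pi t)^{-d/2}\int|\hat\lambda(\xi)|^2e^{-|\xi|^2/(4t)}\,d\xi>0,\qquad t>0.
\]
This is the required inequality with the kernel $e^{-t|x|^2}$ in place of $k_\alpha$. Now integrate it in $t$, using Tonelli's theorem and
\[
k_\alpha(x)=\frac1{\Gamma(b)}\int_0^\infty e^{-t|x|^2}\,t^{b-1}\,dt,\qquad b:=\frac{d-\alpha}2.
\]
The inequality stays strict because $I[\nu]+I[\sigma]<\infty$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $V:=W$ on $E$ and $V:=\min(U,W)$ off $E$. By the definition of $m_E$,
\begin{equation}\label{3.3}
\int V\,d\tau_n=W-m_E(X_n).
\end{equation}
The function $V$ is continuous off $E$ and takes its largest value at every point of $E$, so it is upper semicontinuous. It is nonnegative and tends to zero at infinity.

Assume \eqref{1.1} and \eqref{1.2}. By Helly's theorem, it suffices to show that the weak limit $\tau$ of any convergent subsequence of $\tau_n$ equals $\mu$. For each $M>0$,
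\[
\iint\min\bigl(k_\alpha(x-y),M\bigr)\,d\tau_n(x)\,d\tau_n(y)\le\hat I[\tau_n]+\frac Mn.
\]
Let $n\to\infty$ along the subsequence, using \eqref{3.1} and \eqref{1.1}, and then let $M\to\infty$. This gives $I[\tau]\le W$. In particular (B) applies to $\tau$, so $U\ge V$ holds $\tau$-a.e. By \eqref{3.2}, \eqref{3.3} and \eqref{1.2},
\[
I[\mu,\tau]=\int U\,d\tau\ge\int V\,d\tau\ge W.
\]
Thus $2I[\mu,\tau]\ge2W\ge I[\mu]+I[\tau]$, and $\tau=\mu$ by (C).

Conversely, assume \eqref{1.3}. The function $\min(U,W)$ is lower semicontinuous, does not exceed $V$, and equals $W$ $\mu$-a.e.\ by (B). Hence \eqref{3.3} and \eqref{3.1} give
\[
\liminf_{n\to\infty}\bigl(W-m_E(X_n)\bigr)\ge\int\min(U,W)\,d\mu=W.
\]
Since $m_E(X_n)\ge0$, this is \eqref{1.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By (C), the mutual energy extends to an inner product on differences of finite positive measures of finite energy. Let $\lambda$ be such a difference, and put $c:=(d-2)\omega_d$. We claim that
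\begin{equation}\label{3.4}
\left|\int\phi\,d\lambda\right|^2\le\frac{D[\phi]}{c}\,I[\lambda].
\end{equation}
If $\phi$ is smooth, then $\phi=U^\rho$ for $d\rho:=-c^{-1}\Delta\phi\,dx$, because $|x|^{2-d}/c$ is the fundamental solution of $-\Delta$. The density of $\rho$ is bounded and compactly supported, so $\rho^\pm$ have finite energy. We have $\int\phi\,d\lambda=I[\rho,\lambda]$, and $I[\rho]=\int\phi\,d\rho=D[\phi]/c$ by integration by parts. Thus \eqref{3.4} is the Cauchy--Schwarz inequality. The general case follows because the mollifications of $\phi$ converge to $\phi$ uniformly and have Dirichlet integrals at most $D[\phi]$.

Write $x_j:=x_{j,n}$. Let $\sigma_j$ be the uniform probability measure on the sphere $|x-x_j|=r$, and let $\nu:=\frac1n\sum_j\sigma_j$. Then
\begin{equation}\label{3.5}
\left|\int\phi\,d\tau_n-\int\phi\,d\nu\right|\le\omega(\phi;r).
\end{equation}
Newton's formula $U^{\sigma_j}(x)=\max(r,|x-x_j|)^{2-d}$ \cite[p.~165]{La} gives
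\[
I[\sigma_i,\sigma_j]\le\int|x-x_i|^{2-d}\,d\sigma_j(x)=\max(r,|x_i-x_j|)^{2-d},
\]
and therefore
\[
I[\nu]\le\frac{n-1}{n}\hat I[\tau_n]+\frac{r^{2-d}}n.
\]
If $d_E(x_j)>r$, then $\int g_E\,d\sigma_j=g_E(x_j)$, since $g_E$ is harmonic off $E$. Otherwise $\sigma_j$ is supported in $\{d_E\le2r\}$. As $g_E\ge0$, it follows that
\[
\int g_E\,d\nu\le m_E(X_n)+\max_{d_E(x)\le2r}g_E(x).
\]
Finally, $I[\mu,\nu]=W-\int g_E\,d\nu$, so the last two estimates yield
\[
I[\nu-\mu]=I[\nu]-W+2\int g_E\,d\nu\le J.
\]
Now \eqref{2.1} follows from \eqref{3.5} and from \eqref{3.4} with $\lambda=\nu-\mu$.
\end{proof}

\end{document}
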